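\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\kzC}{\textsc{$(k,z)$-Clustering}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}

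\title{\bf Coresets for Clustering in Euclidean Spaces:\\ The Optimal Exponential Dependence on the Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Euclidean \kzC, one seeks $k$ centers that minimize the sum of the $z$-th powers of the distances from the data to the centers. For each fixed $z$, the optimal size of an $\eps$-coreset is known up to logarithmic factors. As functions of $z$, however, the known upper and lower bounds differ by $2^{\Theta(z)}$ or $z^{\Theta(z)}$. We show that for all $k\ge1$, $z\ge2$ and $\eps<1/2$, the optimal size is
\[
\eps^{-2}\min\Big\{T(k^{1/z})^z\,k^{z/(z+2)},\ k\,(z/\artanh\eps)^z\Big\}
\]
up to a factor $2^{o(z)}\,\mathrm{polylog}(k/\eps)$. Here $T$ is an explicit function with $T(1)=\sqrt2$ and $T(\rho)=\rho+\sqrt2$ for $\rho\ge1.8$. When $k\ge2^{\Omega(z)}$, our bounds agree up to a factor polylogarithmic in the size. We reach the same precision for every fixed $k$, where the answer is $2^{z/2}\eps^{-2}$. Two-stage importance sampling attains the displayed bound, with $\eps/4$ in place of $\eps$, in time polynomial in the input for all $z$. The main new tool is a bound on sensitivities that is computed from the densest balls of the data at all scales of mass.
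\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns how the size of a coreset for \kzC{} depends on the power $z$.

\paragraph{\kzC{} in $\R^d$.}
We are given a set $X\subseteq\R^d$ of $n$ points with weights $\mu(x)>0$. A \emph{center set} is a nonempty set $C\subseteq\R^d$ of at most $k$ points. Its cost is
\[
\cost(C):=\sum_{x\in X}\mu(x)\,d(x,C)^z,\qquad d(x,C):=\min_{c\in C}\|x-c\|,
\]
and $\OPT$ is the least cost of a center set. The power $z$ interpolates between $k$-median ($z=1$), $k$-means ($z=2$) and $k$-center ($z\to\infty$).

\paragraph{Coresets.}
A coreset replaces $X$ by a few weighted points from which every cost can be estimated.

\begin{definition}[\bf Coreset~\cite{LS10,FL11}]\label{def:coreset}
An $\eps$-coreset is a subset $S\subseteq X$ with weights $w:S\to\R_{\ge0}$ such that $\sum_{x\in S}w(x)\,d(x,C)^z\in(1\pm\eps)\cost(C)$ for every center set $C$. We write $N(k,z,\eps)$ for the least $m$ such that every input, in every dimension, has an $\eps$-coreset of at most $m$ points.
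\end{definition}

Huang and Vishnoi~\cite{HV20} showed that for constant $z$, importance sampling gives coresets of size $\min\{\eps^{-2z-2}k,\,2^{2z}\eps^{-4}k^2\}$ up to logarithms. They also proved a lower bound of $\Omega(2^{z/20}k)$. The dependence on $k$ and $\eps$ has since been settled. The upper bounds of~\cite{CLSS22,CLSSS22,HLW24} and the lower bounds of Huang, Li and Wu~\cite{HLW24} and Hu, Huang, Li and Xu~\cite{HHLX26} show that $N$ equals
\begin{equation}\label{eq:known}
\min\big\{k^{(2z+2)/(z+2)}\eps^{-2},\ k\eps^{-z-2}\big\}
\end{equation}
up to logarithms and factors that depend on $z$. In the upper bounds, those factors are $2^{O(z)}$ for the first term and $2^{O(z\log z)}$ for the second. This leaves open the base of the exponential, how that base interacts with $k$, and whether the superexponential factor is needed.

\subsection{Our contributions}

We answer these three questions. Throughout, $k\ge1$ is an integer, $z\ge2$ is real and $0<\eps<1/2$. All implicit constants are absolute unless they carry a subscript. The symbols $\tO$, $\tOm$ and $\tilde\Theta$ also hide a fixed power of
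\[
\Lambda:=z+\ln(k/\eps).
\]
We put $\theta:=\artanh\eps=\frac12\ln\frac{1+\eps}{1-\eps}$ and define, for $\rho\ge1$,
\begin{align}
T(\rho)&:=\max_{1\ge s_0\ge s_1\ge\cdots\ge0}\ \inf_{\ell\ge1}\Big(\sqrt{2s_{\ell-1}-s_\ell}+\sqrt{\rho^{2\ell}-s_\ell}\Big),\label{eq:T}\\
F(k,z,\eps)&:=\eps^{-2}\min\Big\{T(k^{1/z})^z\,k^{z/(z+2)},\ k\,(z/\theta)^z\Big\}.\notag
\end{align}
Since $\Lambda=O(\log F)$, the hidden factors are polylogarithmic in $F$. Table~\ref{tab} compares our bounds with earlier ones.

\begin{table}[t]
\centering
\caption{Coreset sizes with their dependence on $z$. A subscript $z$ hides an unspecified function of $z$.}\label{tab}
\begin{tabular}{lll}
\toprule
&Reference&Size\\
\midrule
Upper bounds&\cite{HV20}&$\tO_z(\min\{\eps^{-2z-2}k,\ 2^{2z}\eps^{-4}k^2\})$\\
&\cite{CLSS22}&$2^{O(z\log z)}\,\tO(k\eps^{-2}\min\{\eps^{-z},k\})$\\
&\cite{HLW24}&$2^{O(z)}\,\tO(k^{(2z+2)/(z+2)}\eps^{-2})$\\
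&This paper&$\tO(F)$ \ and \ $z^{O(k^2)}\,\tO(2^{z/2}\eps^{-2})$\\
\midrule
Lower bounds&\cite{HV20}&$\Omega(2^{z/20}k)$\\
&\cite{CLSS22}&$\Omega(k\eps^{-2}/z^4)$\\
&\cite{HLW24,HHLX26}&$\tOm_z(\min\{k^{(2z+2)/(z+2)}\eps^{-2},\ k\eps^{-z-2}\})$\\
&This paper&$2^{-o(z)}\,\tOm(F)$ \ and \ $\Omega(2^{z/2}\eps^{-2})$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[\bf Informal, see Theorem~\ref{thm:main}]\label{thm:upper}
$N(k,z,\eps)=\tO(F(k,z,\eps))$. A randomized algorithm finds an $\eps$-coreset of size $\tO(F(k,z,\eps/4))$ in time polynomial in $n$, $d$, $k$ and $z$.
\end{theorem}

\begin{theorem}[\bf Size lower bound]\label{thm:lower}
Let $\gamma:=1+(z/\ln(kz))^{1/3}$. Then $N(k,z,\eps)\ge z^{-O(\gamma)}\,\tOm(F(k,z,\eps))$.
\end{theorem}

The factor $z^{O(\gamma)}$ never exceeds $\exp(O(z^{1/3}\log^{2/3}z))$, and it is polynomial in $z$ when $k\ge2^{\Omega(z)}$. Together with the properties of $T$ in Lemma~\ref{lem:T}, the two theorems give the following.

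\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item For fixed $\rho\ge1$ and $\eps$, we have $N(\lceil\rho^z\rceil,z,\eps)^{1/z}\to\rho\,T(\rho)$ as $z\to\infty$.
\item The least $B$ such that $N=\tO(B^zk^2\eps^{-2})$ for all parameters is $\max_\rho T(\rho)/\rho\in[1.78,2]$.
\item If $k\ge1.8^z$, then $N=\tilde\Theta\big(\eps^{-2}\min\{(k^{1/z}+\sqrt2)^zk^{z/(z+2)},\ k(z/\theta)^z\}\big)$.
\item If $k\ge(z/\theta)^{z+2}$, then $N=\tilde\Theta(k(z/\theta)^z\eps^{-2})$. So the factor $2^{\Theta(z\log z)}$ in the near-linear bound of~\cite{CLSS22} is necessary.
\end{enumerate}
\end{corollary}

One might hope that $N=\tilde\Theta(F)$ for all parameters. This is false: for fixed $k\ge2$ we have $F=2^{z/2+\Theta_k(z^{1/3})}\eps^{-2}$, and a separate argument removes the second term of the exponent.

\begin{theorem}[\bf Fixed number of centers]\label{thm:fixed}
$\Omega(2^{z/2}\eps^{-2})\le N(k,z,\eps)\le z^{O(k^2)}\,\tO(2^{z/2}\eps^{-2})$.
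\end{theorem}

A second-order term does appear once $k$ grows. For $k=z^3$ and large $z$, Theorem~\ref{thm:tree} and Lemma~\ref{lem:T} give $N\ge2^{z/2}\exp(\Omega(z^{1/3}\log^{2/3}z))$. Hence no bound of the form $2^{z/2}\,\mathrm{poly}(k,z,1/\eps)$ holds.

\paragraph{What remains open.}
When $k$ is unbounded but $2^{o(z)}$, we determine $N$ only up to the subexponential factor above. The algorithm loses $4^z$ in the second term of $F$, and Theorem~\ref{thm:fixed} is an existence result. The lower bounds concern subsets of the input, as in~\cite{HLW24,HHLX26}, whereas~\cite{HV20} also allow points outside $X$. Theorem~\ref{thm:tree} covers that wider model for $8z\le k\le z^z$ and $\eps$ below an absolute constant. For constant $z$ our bounds reduce to~\eqref{eq:known}, and we do not try to improve its logarithms.

\subsection{Other related works}

Coresets for $k$-median and $k$-means go back to Har-Peled and Mazumdar~\cite{HM04}. Sensitivity sampling is due to Langberg and Schulman~\cite{LS10} and Feldman and Langberg~\cite{FL11}. Varadarajan and Xiao~\cite{VX12} bounded the total sensitivity by $2^{2z-1}k+2^{z-1}$, which is the origin of the factor $2^{2z}$ in~\cite{HV20}. Sohler and Woodruff~\cite{SW18} removed the dimension for powers other than $2$. Sampling from rings around an approximate solution comes from Chen~\cite{Chen09} and was developed in~\cite{CSS21a}. Chaining entered the subject with~\cite{CSS21b} for $k=1$ and with~\cite{CLSS22} for general $k$. Bansal et al.~\cite{BCPSS24} showed that sensitivity sampling attains~\eqref{eq:known} for $k$-means.

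\section{Our notions of exposure and ball certificates}\label{sec:notions}

We assume $\OPT>0$, since otherwise $|X|\le k$. For nonempty $E\subseteq X$, we write $\avg_E$ for the $\mu$-weighted average over $E$. The variance of $E$ is the average squared distance to its mean, so that $\Var(E)=\frac12\avg_{x\in E}\avg_{y\in E}\|x-y\|^2$.

\paragraph{The exposure function.}
We call $T$ the \emph{exposure function}. It will measure how far a typical data point can be from a center set of bounded cost. The maximum in~\eqref{eq:T} exists by compactness and upper semicontinuity. The next lemma is proved in Section~\ref{sec:T}.

\begin{lemma}[\bf Properties of $T$]\label{lem:T}
The function $T$ is nondecreasing, and:
\begin{enumerate}
\item $\max\{\sqrt2,\rho\}\le T(\rho)\le\rho+\sqrt2$, with equality on the right for $\rho\ge1.8$;
\item $T(\rho)\le2\rho$;
\item $T(\rho)=\sqrt2+\Theta((\ln\rho)^{2/3})$ for $1\le\rho\le8$;
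\item $\ln\frac{T(\rho')}{T(\rho)}=O\big((1+(\ln\rho)^{-1/3})\ln\frac{\rho'}{\rho}\big)$ for $1<\rho\le\rho'$.
\end{enumerate}
\end{lemma}

Until Section~\ref{sec:T}, we write $\rho:=k^{1/z}$.

\paragraph{Ball certificates.}
For a \emph{level} $\kappa>0$, let $\calC_\kappa$ be the family of center sets of cost at most $\kappa^z$. We want to bound $d(x,C)$ over $C\in\calC_\kappa$ using only the pairwise distances of the data.

\begin{definition}[\bf Balls, profile and certificates]
Let $\emptyset\ne Y\subseteq X$. A \emph{ball of $Y$} is a pair $(x,B)$ with $x\in Y$ and $B=\{y\in Y:\|x-y\|\le t\}$ for some $t\ge0$. Its parameters are $h_B:=1/\mu(B)$ and $D_B:=\avg_{y\in B}\|x-y\|^2$. The \emph{profile} of $Y$ is
\[
s_Y(h):=\min\big\{\tfrac12\E D_B:\ \E h_B\le h\big\}\qquad(h\ge1/\mu(Y)),
\]
where the minimum is over probability distributions on the balls of $Y$. The \emph{certificate} of $(x,B)$ at level $\kappa$ is
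\[
\sqrt{D_B-s_Y(kh_B)}+\sqrt{\kappa^2h_B^{2/z}-s_Y(kh_B)}.
\]
\end{definition}

The profile is convex and nonincreasing. It can be read off the lower convex hull of at most $|Y|^2$ points in the plane.

\begin{definition}[\bf Dense sets]
For $r>0$, a set $E\subseteq X$ is \emph{$r$-dense} at level $\kappa$ if it lies in a Euclidean ball of radius $r$ and $\mu(E)\ge\kappa^z/(kr^z)$.
\end{definition}

\section{Prior results on seeding and empirical processes}

\begin{theorem}[\bf $D^z$-seeding~\cite{AV07}]\label{thm:seed}
In time $O(ndk)$ one can sample a center set of expected cost at most $2^{2z}(\ln k+2)\OPT$.
\end{theorem}

So the best of $O(\log(1/\delta))$ runs has cost at most $\alpha_0^z\OPT$ with probability $1-\delta$, where $\alpha_0:=4(2\ln k+4)^{1/z}$.

The next statement combines symmetrization, the truncated Dudley integral (see~\cite{SST10}) and Talagrand's inequality (see~\cite{Bou02}).

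\begin{theorem}\label{thm:emp}
Let $P$ be a probability measure on a finite set and $P_m$ the empirical measure of $m$ independent samples. Let $\mathcal F$ be a class of functions with $|f|\le M$ and $Pf^2\le v$, and let $Z:=\sup_f|P_mf-Pf|$. Let $\mathcal N(t)$ be the covering number of $\mathcal F$ in $L_2(P_m)$ at scale $t$. For any sample-dependent $D\ge\sup_f\|f\|_{L_2(P_m)}$,
\[
\E Z=O\Big(\E\Big[\frac Dm+\frac1{\sqrt m}\int_{D/m}^{D}\sqrt{\ln(2\mathcal N(t))}\,dt\Big]\Big).
\]
Moreover, $Z\le2\E Z+O\big(\sqrt{v\ln(1/\delta)/m}+M\ln(1/\delta)/m\big)$ with probability $1-\delta$.
\end{theorem}

We also use the standard perceptron net for linear functions (see~\cite{Zha02}).

\begin{lemma}\label{lem:perc}
Let $u_1,\dots,u_m$ lie in the unit ball and let $0<\eta\le1$. There is a set of at most $(2m+1)^{1/\eta^2}$ vectors that contains, for every $v$ in the unit ball, some $v'$ with $\max_i|\langle v-v',u_i\rangle|\le\eta$.
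\end{lemma}
\begin{proof}
Start from $v'=0$. While some $i$ violates the bound, add $\pm\eta u_i$ to $v'$, with the sign of $\langle v-v',u_i\rangle$. Each step lowers $\|v-v'\|^2$ by at least $\eta^2$, so there are at most $1/\eta^2$ steps.
\end{proof}

\section{Technical overview}

A constant factor in a distance becomes an exponential factor in a cost. Thus the relaxed triangle inequality and constant-factor approximate solutions are too coarse for us, and we must control distances to within $1+O(1/z)$.

\paragraph{Where $T$ comes from.}
Let $X$ have total mass $1$ and let $\cost(C)\le1$. Suppose $x$ lies in a piece of mass $k^{-\ell}$ and variance $s_{\ell-1}$. The root mean square distance from this piece to $C$ is at most $\rho^\ell$. The centers cut the piece into $k$ parts, say of variance $s_\ell$. The mean of a typical part is then at distance $\sqrt{2s_{\ell-1}-s_\ell}$ from $x$, and at distance at most $\sqrt{\rho^{2\ell}-s_\ell}$ from its center. Each $\ell$ therefore bounds $d(x,C)$, and~\eqref{eq:T} is the worst case. The profile turns this outline into a proof and an algorithm, because it bounds from below the variance of every partition into $k$ parts.

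\paragraph{Sampling.}
We show that $\tO(k\eps^{-2})$ times the total sensitivity is a sufficient number of samples. The proof combines chaining, as in~\cite{CLSS22}, with the self-bounding argument of Rudelson~\cite{Rud99}. For very large $k$ we follow~\cite{CLSSS22,HLW24} and treat separately the rings that are far from $C$. The exact threshold $z/\theta$ comes from a minimax argument that compares any center set with a single center in one more dimension.

\paragraph{Size lower bounds.}
A tree with orthogonal edges realizes the optimal sequence $(s_\ell)$. It has about $T^z$ leaves, and each leaf can be made to dominate the cost. We replace each leaf by a small cloud of $\tOm(k\eps^{-2})$ points, almost all of which a coreset must keep. The clouds use four-wise independent parities, an idea due to Hu et al.~\cite{HHLX26}. For very large $k$ we also use distant copies and centers shared among several clouds, as introduced in~\cite{HLW24}. We give a version of these devices that loses only a polynomial in $z$. The factor $z^{O(\gamma)}$ arises because the levels of the tree must share the $k$ centers.

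\section{Our algorithm and main theorem}

To \emph{sample $m$ points with scores} $q:X\to\R_{>0}$, put $p:=q/\sum_y\mu(y)q(y)$. Draw $m$ independent points from the distribution $p\mu$, and give each draw $x$ the weight $1/(mp(x))$. We count arithmetic operations, including powers and logarithms, at unit cost.

\begin{theorem}[\bf Coresets for all powers]\label{thm:main}
$N(k,z,\eps)=\tO(F(k,z,\eps))$. Moreover, for $\delta\in(0,1/2)$, Algorithm~\ref{alg} outputs with probability $1-\delta$ an $\eps$-coreset of size at most $m=\tO(F(k,z,\eps/4))\ln(1/\delta)$. It runs in time $O(ndk\ln(1/\delta))+d\,m^{O(1)}$.
\end{theorem}

If $m\ge n$ we can return $X$ itself, so the running time is polynomial in the input.

Let $A$ be a center set with $\cost(A)\le\alpha^z\OPT$, where $1\le\alpha\le\alpha_0$. Let $a(x)\in A$ be the center nearest to $x$, and let $m_a$ be the mass of the cluster of $a$. Call $x$ \emph{outer} if $d(x,A)^z>\cost(A)/m_{a(x)}$, and in that case put $r(x):=d(x,A)$. Otherwise, let $r(x)$ be the least $r\ge d(x,A)$ such that $r^z=2^i\cost(A)/(km_{a(x)})$ for an integer $i\ge0$. A \emph{ring} is a maximal set of non-outer points with the same $a(x)$ and $r(x)$. There are $K\le k(2+\log_2k)$ rings. The \emph{ring score} of a point $x$ in ring $B$ is
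\[
q(x):=\frac{r(x)^z}{\cost(A)}+\frac1{K\mu(B)}.
\]
For outer points the second term is omitted.

\begin{algorithm}[ht]
\caption{Coreset construction for all powers}\label{alg}
\KwIn{$X,\mu,k,z,\eps,\delta$. (Whenever $|X|\le k$, return $X$.)}
\tcc{First importance sampling stage}
Compute $A$ with $\alpha=\alpha_0$ by repeated $D^z$-seeding\;
Replace $X$ by $\tO(12^zk^2\eps^{-2})\ln(1/\delta)$ samples with scores $d(x,A)^z/\cost(A)+1/m_{a(x)}$\;
\tcc{Second importance sampling stage}
Replace $\eps$ by $(1-1/z)\eps$ and recompute $A$\;
Run the applicable sampler of Theorem~\ref{thm:samplers} that needs the fewest points, and output its sample\;
\end{algorithm}

\subsection{Proof of the main Theorem~\ref{thm:main}}

The proof uses three theorems. The first is our main technical result.

\begin{theorem}[\bf Total sensitivity]\label{thm:sens}
Given $A$, one can compute in time $d\,(nkz)^{O(1)}$ a function $\sigma>0$ such that $d(x,C)^z\le\sigma(x)\cost(C)$ for all $x$ and $C$, and $\sum_x\mu(x)\sigma(x)\le(z+\ln k)^{O(1)}\,T(\rho)^z$.
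\end{theorem}

\begin{theorem}[\bf Importance sampling]\label{thm:sample}
Let $p>0$ satisfy $\sum_x\mu(x)p(x)=1$. Let $\calG\ge1$, and let $\calE$ be a family of subsets of $X$. Suppose that each center set $C$ is assigned a set $E_C\in\calE$ on which $d(x,C)^z\le\calG\,p(x)\cost(C)$. Let $0<\eta<1$, and sample $m$ points with scores $p$, where $m$ is at least a large constant times
\[
\calG\,\eta^{-2}\big((kz^2+\ln|\calE|)\ln^3(mz)+\ln(1/\delta)\big).
\]
Then with probability $1-\delta$, for every $C$, the weighted cost of the samples in $E_C$ differs from $\sum_{x\in E_C}\mu(x)d(x,C)^z$ by at most $\eta\,\cost(C)$.
\end{theorem}

\begin{theorem}[\bf Second stage]\label{thm:samplers}
Each of the following gives an $\eps$-coreset with probability $1-\delta$.
\begin{enumerate}
\item[(S1)] Sample $\tO(T(\rho)^zk\eps^{-2})\ln(1/\delta)$ points with scores $\sigma$.
\item[(S2)] If $k^{1/(z+2)}\ge\alpha z$, sample $\tO(k^{(2z+2)/(z+2)}\eps^{-2})\ln(1/\delta)$ points with the ring scores.
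\item[(S3)] Sample $\tO(k(\alpha z/\theta)^z\eps^{-2})\ln(1/\delta)$ points with the ring scores, and multiply all weights by $\sqrt{1-\eps^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (S2) applies, it attains the first term of $F$, because $T(\rho)^z\ge k$. Otherwise $k\le(\alpha z)^2k^{z/(z+2)}$, and (S1) attains the first term. When $A$ is optimal we have $\alpha=1$, and (S3) attains the second term. Hence $N=\tO(F)$.

For the algorithm we run each randomized step with failure probability $\delta/4$. Minkowski's inequality on the cluster of $a$ gives, for every $C$,
\begin{equation}\label{eq:mink}
d(a,C)\le\big(\cost(A)^{1/z}+\cost(C)^{1/z}\big)m_a^{-1/z}\le2\alpha\,(\cost(C)/m_a)^{1/z}.
\end{equation}
Therefore $d(x,C)^z/\cost(C)\le(3\alpha)^z\big(d(x,A)^z/\cost(A)+1/m_{a(x)}\big)$. Theorem~\ref{thm:sample}, with $\calE=\{X\}$ and $\calG=(3\alpha_0)^z(k+1)$, shows that the first stage yields an $\eps/(2z)$-coreset. Composing it with the second stage gives an $\eps$-coreset.

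Replacing $\eps$ by $(1-1/z)\eps$ changes $F$ by a constant factor. Also $\alpha_0^z=\tO(4^z)$ and $\artanh(\eps/4)\le\theta/4$. This gives the size bound. Since $F\ge\eps^{-2}\max\{k,2^{z/2}\}$, the first stage leaves $m^{O(1)}$ points, which gives the running time.
\end{proof}

\subsection{Proof of the main technical Theorem~\ref{thm:sens}}

We first show that certificates are valid, and then that some certificate is always small.

\begin{lemma}[\bf Certificates are valid]\label{lem:valid}
If $C\in\calC_\kappa$ and $(x,B)$ is a ball of $Y$, then both radicands of its certificate are nonnegative, and $d(x,C)$ is at most the certificate.
\end{lemma}
\begin{proof}
We claim that $\Var(E)\ge s_Y(h)$ for nonempty $E\subseteq Y$ and $h=1/\mu(E)$. Fix $x'\in E$. Among probability measures $\pi\le h\mu$ on $Y$, the average of $\|x'-y\|^2$ is least when $\pi$ fills the points in order of distance from $x'$, treating ties equally. The density of this $\pi$ with respect to $\mu$ is a nonincreasing function of that distance. So $\pi$ is a mixture of normalized restrictions of $\mu$ to balls $(x',B')$, and its density at $x'$ is $\E h_{B'}\le h$. Hence $\frac12\avg_{y\in E}\|x'-y\|^2\ge s_Y(h)$. Averaging over $x'$ proves the claim.

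Now split $B$ by nearest center $c_j\in C$ into at most $k$ nonempty parts $B_j$, with relative masses $p_j$ and means $o_j$. By the claim and the convexity and monotonicity of $s_Y$,
\[
V:=\sum_jp_j\Var(B_j)\ge\sum_jp_j\,s_Y(h_B/p_j)\ge s_Y(kh_B).
\]
We have $\sum_jp_j\|x-o_j\|^2=D_B-V$. Since $z\ge2$, we also have
\[
\sum_jp_j\|o_j-c_j\|^2=\avg_{y\in B}d(y,C)^2-V\le(h_B\kappa^z)^{2/z}-V.
\]
Finally, $d(x,C)\le\|x-o_j\|+\|o_j-c_j\|$ for every $j$. Average over $j$ and apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}[\bf Some certificate is small]\label{lem:small}
If $\kappa^z\ge\OPT$ and $Y$ contains an $r$-dense set, then some ball of $Y$ has certificate at most $rT(\rho)$.
\end{lemma}
\begin{proof}
Put $h_\ell:=k^{\ell+1}r^z/\kappa^z$ and $s_\ell:=s_Y(h_\ell)/r^2$. The dense set has mass at least $1/h_0$ and variance at most $r^2$. By the claim in the previous proof, $1\ge s_0\ge s_1\ge\cdots\ge0$.

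Fix $\ell\ge1$, and take a distribution on balls that attains $s_Y(h_{\ell-1})$. The certificate is a concave function of $(D_B,h_B)$ and is nondecreasing in $h_B$. Also $\kappa^2h_{\ell-1}^{2/z}=r^2\rho^{2\ell}$. By Jensen's inequality, the expected certificate is at most
\[
r\Big(\sqrt{2s_{\ell-1}-s_\ell}+\sqrt{\rho^{2\ell}-s_\ell}\Big).
\]
The least certificate obeys this bound for every $\ell$, so it is at most $rT(\rho)$.
\end{proof}

We combine certificates with a cruder bound. Let
\[
b_\kappa(x):=\min_{t\ge0}\Big(t+\kappa\,\mu(\{y\in X:\|x-y\|\le t\})^{-1/z}\Big).
\]
For $C\in\calC_\kappa$, every nonempty $E\subseteq X$ contains a point within $\kappa\mu(E)^{-1/z}$ of $C$. Hence $d(x,C)\le b_\kappa(x)$. Fix an optimal solution, with clusters $X_j$ of masses $m_j$, and let $d^\star(x)$ be the distance from $x$ to its optimal center. By Markov's inequality, half the mass of $X_j$ lies within $(2\OPT/m_j)^{1/z}$ of its center. So
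\begin{equation}\label{eq:b}
b_\kappa(x)\le d^\star(x)+(2\OPT/m_j)^{1/z}+\kappa\,(2/m_j)^{1/z}\qquad(x\in X_j).
\end{equation}

\begin{lemma}[\bf Summation]\label{lem:sum}
Let $\kappa^z\ge\OPT$, $T_0\ge\rho$ and $u:X\to\R_{\ge0}$. Suppose $X$ is ordered so that $u(x)\le rT_0$ whenever $x$ and the points after it contain an $r$-dense set. Then
\[
\sum_x\mu(x)\min\{u(x),b_\kappa(x)\}^z=O\big((z\ln z+\ln k)^2\big)\,T_0^z\kappa^z.
\]
\end{lemma}
\begin{proof}
Scale the space so that $\kappa=1$. If $x\in X_j$ and $d^\star(x)\ge2z(2/m_j)^{1/z}$, then~\eqref{eq:b} gives $b_1(x)^z\le e\,d^\star(x)^z$. These points contribute at most $e$.

For the other points of $X_j$, both $d^\star(x)^z$ and $b_1(x)^z$ are at most $U/m_j$, where $U:=2(3z)^z$. Classify them by the least $r\ge d^\star(x)$ with $r^z=2^i/(km_j)$ for an integer $i\ge0$. There are $O(\ln(kU))$ classes in each cluster. The sum of $\mu(x)r^z$ over all clusters is at most $2\OPT+1\le3$.

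Let $M(x)$ be the mass of $x$ and the later points of its class. These points form an $r'$-dense set, where $(r')^z=\max\{r^z,1/(kM(x))\}$. As $T_0^z\ge k$, we obtain
\[
\min\{u(x),b_1(x)\}^z\le T_0^zr^z+\frac{T_0^z}k\min\Big\{\frac1{M(x)},\frac U{m_j}\Big\}.
\]
Over one class, the $\mu$-weighted sum of the last minimum is at most $\int_0^{m_j}\min\{1/t,U/m_j\}\,dt=1+\ln U$. Summing over the $O(k\ln(kU))$ classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
We use the levels with $\kappa^z=2^i\cost(A)/\alpha^z$ for $i=0,1,\dots$, up to the first level $\bar\kappa$ with $\bar\kappa^z\ge(2z)^z\cost(A)$. There are $O(z\ln(\alpha z))$ of them.

At each level, start with $Y=X$. Repeatedly take the ball $(x,B)$ of $Y$ with the least certificate, record that certificate as $u_\kappa(x)$, and delete $x$ from $Y$. Put $\sigma_\kappa:=(\min\{u_\kappa,b_\kappa\}/\kappa)^z$. Discard the level if a radicand is ever negative, or if the bound of Lemma~\ref{lem:sum} fails for a precomputed $T_0\in[T(\rho),(1+1/z)T(\rho)]$.\footnote{For $k=1$ take $T_0=\sqrt2$. Otherwise use bisection. To test whether $T(\rho)\ge t$, where $t\le2\rho$, set $s_0=1$ and take each $s_\ell$ as large as the constraints allow. This is optimal, because a larger $s_{\ell-1}$ only relaxes the constraints on $s_\ell$. The test succeeds once $\rho^\ell\ge t$, which happens within $z+2$ steps.} By Lemmas~\ref{lem:valid}--\ref{lem:sum}, no level with $\kappa^z\ge\OPT$ is discarded. Output
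\[
\sigma:=(b_{\bar\kappa}/\bar\kappa)^z+2\sum_{\kappa\text{ kept}}\sigma_\kappa .
\]

If $\cost(C)\le\bar\kappa^z$, then some kept level has $\cost(C)\le\kappa^z\le2\cost(C)$, and so $d(x,C)^z\le2\sigma_\kappa(x)\cost(C)$. If $\cost(C)>\bar\kappa^z$, the first term of $\sigma$ suffices, because $b_\kappa/\kappa$ is nonincreasing in $\kappa$.

It remains to sum the first term. Convexity gives $(s+t)^z\le z^{z-1}s^z+e\,t^z$. Apply this to~\eqref{eq:b}, with $t$ its last summand:
\[
\sum_x\mu(x)\,(b_{\bar\kappa}(x)/\bar\kappa)^z\le(2z)^{z-1}(1+2k)\,\OPT/\bar\kappa^z+2ek=O(k)=O(T(\rho)^z).\qedhere
\]
\end{proof}

\subsection{Analyzing importance sampling}

\begin{lemma}[\bf Nets for truncated distances]\label{lem:net}
Let $x_1,\dots,x_m\in\R^d$, $a_1,\dots,a_m>0$ and $0<\tau\le1/2$. Consider the vectors $(\min\{1,\lambda a_id(x_i,C)\})_{i\le m}$ for all $\lambda>0$ and all center sets $C$. They have an $O(\tau)$-net in $\ell_\infty$ whose size has logarithm $O(k\tau^{-2}\ln(m/\tau))$.
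\end{lemma}
\begin{proof}
Each vector is a coordinatewise minimum of $k$ vectors for single centers, so it suffices to treat one center $c$. Let $x_\ast$ be the point $x_i$ nearest to $c$. Put $t:=\|c-x_\ast\|$ and $t_i:=\|x_i-x_\ast\|$. Let $\chi_i$ be the cosine of the angle between $c-x_\ast$ and $x_i-x_\ast$, or $0$ if either vector vanishes. Then
\[
\|x_i-c\|^2=t^2+t_i^2-2tt_i\chi_i,\qquad t\le\|x_i-c\|,\qquad t_i\le2\|x_i-c\|.
\]
Record $x_\ast$ and a vector from Lemma~\ref{lem:perc} that determines all $\chi_i$ to within $\tau$. Also record the lists $(\min\{3,\lambda a_it\})_i$ and $(\min\{3,\lambda a_it_i\})_i$, rounded down to multiples of $\tau^2$. Given $x_\ast$, each list is a monotone function of one real parameter, so it takes $O(m\tau^{-2})$ values. The number of records is thus as required.

Suppose $(\lambda,c)$ and $(\lambda',c')$ have the same record, and put $V:=\lambda a_i\|x_i-c\|$ and $V':=\lambda'a_i\|x_i-c'\|$. If $V\le1$, the truncations at $3$ are inactive in coordinate $i$. The display then gives $V'^2\le V^2+8\tau V^2+O(\tau^2)$, so $V'\le V+O(\tau)$. By symmetry, $\min\{1,V\}$ and $\min\{1,V'\}$ differ by $O(\tau)$.
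\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $P:=p\mu$, and write
\[
f_C(x):=\frac{\mathbf 1_{E_C}(x)\,d(x,C)^z}{p(x)\cost(C)}=\calG\,g_C(x)^2,\qquad
g_C(x):=\mathbf 1_{E_C}(x)\min\Big\{1,\frac{d(x,C)}{(\calG\,p(x)\cost(C))^{1/z}}\Big\}^{z/2}.
\]
We must show that $Z:=\sup_C|P_mf_C-Pf_C|\le\eta$. The map $t\mapsto t^{z/2}$ is $z$-Lipschitz on $[0,1]$. By Lemma~\ref{lem:net}, for $1/m\le\tau\le1$ the functions $g_C$ have a $\tau$-net in $\ell_\infty$ on the sample of size $\exp(\mathcal H/\tau^2)$, where $\mathcal H=O(kz^2\ln(mz)+\ln|\calE|)$.

Since $Pf_C\le1$, we have $P_mg_C^2\le(1+Z)/\calG$. With $D:=2\sqrt{\calG(1+Z)}$, it follows that
\[
\|f_C\|_{L_2(P_m)}\le D,\qquad\|f_C-f_{C'}\|_{L_2(P_m)}\le D\,\|g_C-g_{C'}\|_{L_\infty(P_m)}.
\]
Theorem~\ref{thm:emp} and Jensen's inequality give
\[
\E Z=O\big(\sqrt{\calG\mathcal H/m}\,\ln m\big)\sqrt{1+\E Z}\le\frac\eta{10}\sqrt{1+\E Z}.
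\]
Hence $\E Z\le\eta/4$. The tail bound of Theorem~\ref{thm:emp}, with $M=v=\calG$, completes the proof.
\end{proof}

\subsection{Analyzing the second stage of Algorithm~\ref{alg}}

We need two lemmas about a ring that is far from the centers. In both, $\pi$ is a finitely supported probability measure on the ball of radius $r$ about a point $a$, and $R\ge z$. A center set $C$ is \emph{far} if $d(a,C)\ge Rr$. We write $\pi[C]:=\int d(x,C)^z\,d\pi(x)$.

\begin{lemma}[\bf Sampling a far ring]\label{lem:far}
Let $\pi_t$ be the empirical measure of $t\ge1$ independent samples from $\pi$. With probability $1-\delta$, every far $C$ satisfies
\[
\Big|\frac{\pi_t[C]}{\pi[C]}-1\Big|=O\bigg(\frac zR\sqrt{\frac{k\ln^3(2t)+\ln(1/\delta)}t}\bigg).
\]
\end{lemma}
\begin{proof}
Take $a=0$ and $r=1$, and put $D:=d(0,C)\ge R$. Only centers with $\|c\|\le D+2$ can be nearest to a point of the unit ball. So the function
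\[
h_C(x):=\frac R2\Big(\frac{d(x,C)^2}{D^2}-1\Big)=\min_c\frac R{2D^2}\big(\|c\|^2-D^2-2\langle x,c\rangle+\|x\|^2\big)
\]
is a minimum of at most $k$ functions $\beta_0+\langle x,v\rangle+\beta_1\|x\|^2$ with $|\beta_0|,\|v\|,|\beta_1|\le3$. By Lemma~\ref{lem:perc}, these functions have a $\tau$-net in $\ell_\infty$ on the sample of size $\exp(O(k\tau^{-2}\ln(2t)))$.

Since $d(x,C)/D\in[1-1/R,1+1/R]$, the quantity $(d(x,C)/D)^z=(1+2h_C(x)/R)^{z/2}$ lies in $[1/4,e]$. On this range it is an $(ez/R)$-Lipschitz function of $h_C(x)$. Apply Theorem~\ref{thm:emp} to the uniformly bounded functions $\frac Rz\big((d(x,C)/D)^z-1\big)$. If the square root in the statement exceeds $1$, their boundedness alone gives the claim.
\end{proof}

\begin{lemma}[\bf One center dominates]\label{lem:minimax}
For every far $C$ there is a point $c^\ast\in\R^{d+1}$ such that $\|x-c^\ast\|\ge d(x,C)$ for all $x\in\R^d$, and $\pi[\{c^\ast\}]\le e^{z/(R-1)}\pi[C]$.
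\end{lemma}
\begin{proof}
For a distribution $\nu$ on $C$, let $c_\nu\in\R^{d+1}$ be its mean, with the square root of its variance as the last coordinate. Then $\|x-c_\nu\|^2=\E_{c\sim\nu}\|x-c\|^2\ge d(x,C)^2$. Let $g$ range over the nonnegative functions in the unit ball of the dual of $L_{z/2}(\pi)$. By the minimax theorem,
\[
\min_\nu\pi[\{c_\nu\}]^{2/z}=\max_g\min_{c\in C}\int g(x)\|x-c\|^2\,d\pi(x).
\]
Fix $g$ with $w:=\int g\,d\pi>0$, and note that $w\le1$. The probability measure $g\pi/w$ has some mean $o$ and variance at most $r^2$. Put $f:=\pi[C]^{1/z}$. By the triangle and H\"older inequalities,
\[
\sqrt w\,d(o,C)\le\Big(\int g(x)\,d(x,C)^2\,d\pi(x)\Big)^{1/2}+r\le f+r.
\]
So for the center nearest to $o$, the integral is at most $w(d(o,C)^2+r^2)\le(f+r)^2+r^2\le f^2e^{2r/f}$. Finally, $f\ge(R-1)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samplers}]
(S1) follows from Theorems~\ref{thm:sens} and~\ref{thm:sample}, with $\calE=\{X\}$.

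Put $\eta:=\eps/(20z)$ and $\theta':=(1-1/z)\theta$. Let $R:=k^{1/(z+2)}/\alpha$ in (S2) and $R:=1+z/\theta'$ in (S3). In both cases $R\ge z$, and in (S3) we have $R^z=O((z/\theta)^z)$. Let $E_C$ be the complement of the union of the rings for which $C$ is far. There are at most $2^K$ such sets. For $x\in E_C$,
\[
\frac{d(x,C)^z}{\cost(C)}\le(\alpha(R+1))^z\,\frac{r(x)^z}{\cost(A)}.
\]
For a point in a ring this holds because $d(x,C)\le(R+1)r(x)$. For an outer point it follows from~\eqref{eq:mink} and $R+1\ge3$. Also $\sum_x\mu(x)q(x)\le4$. So Theorem~\ref{thm:sample} applies with $\calG=4e(\alpha R)^z$, and $\tO(k(\alpha R)^z\eps^{-2})\ln(1/\delta)$ samples make the error on $E_C$ at most $\eta\,\cost(C)$. Both samplers take that many.

Let $m$ be the sample size. Each ring $B$ expects at least $m/(4K)$ samples. By Chernoff bounds, every ring gets at least $m/(8K)$ samples, of total weight within a factor $e^{\pm\eta}$ of $\mu(B)$. Conditioned on their number, the samples in $B$ are independent draws from $\pi=\mu|_B/\mu(B)$, and they have equal weights. We give each of the $O(K)$ events in this proof failure probability $\Theta(\delta/K)$.

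In (S2) we have $k^2/R^2=\alpha^2k^{(2z+2)/(z+2)}$. So the sample is large enough for Lemma~\ref{lem:far} to give relative error $\eta$ on every far ring. The total error is below $\eps\,\cost(C)$.

In (S3), apply Lemma~\ref{lem:far} in $\R^{d+1}$ with $k=1$. In every ring, it shows that $\pi_t[\{c\}]=e^{\pm\eta}\pi[\{c\}]$ for all far single centers $c$. The center $c^\ast$ of Lemma~\ref{lem:minimax} is far, so every far $C$ satisfies
\[
\pi_t[C]\le\pi_t[\{c^\ast\}]\le e^\eta\pi[\{c^\ast\}]\le e^{\theta'+\eta}\pi[C].
\]
The same argument applies with $\pi$ and $\pi_t$ exchanged. Hence the sample cost divided by $\cost(C)$ lies between $e^{-\theta'-2\eta}-\eta$ and $e^{\theta'+2\eta}+\eta$. This range is contained in $e^{\pm(\theta'+6\eta)}$, and $\theta'+6\eta\le\theta$. Finally, $\sqrt{1-\eps^2}\,e^{\pm\theta}=1\pm\eps$.
\end{proof}

\subsection{A fixed number of centers}

Lemma~\ref{lem:small} allows a center set to use all $k$ centers at every scale of mass. For small $k$ we can exploit that the same centers must serve all scales.

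\begin{lemma}\label{lem:fixed}
Let $h:=(1+z)^{28k^2}$ and $T_0:=(2(kh)^{2/z}+4/z)^{1/2}$. Every $r$-dense set $E$ contains a point $x$ such that $d(x,C)\le rT_0$ for all $C\in\calC_\kappa$.
\end{lemma}
\begin{proof}
Scale so that $r=1$. Suppose that every $x\in E$ has some $C_x\in\calC_\kappa$ with $d(x,C_x)>T_0$. Let $C'_x:=\{(x+c)/2:c\in C_x\}$. The parallelogram law gives
\[
d(y,C'_x)^2\le\tfrac12\|x-y\|^2+\tfrac12d(y,C_x)^2-\tfrac14T_0^2.
\]
Call $B\subseteq E$ \emph{large} if $\mu(B)\ge\mu(E)/h$. Let $B$ be large, with mean $o$ and variance $s$, and put $\psi(x):=\|x-o\|^2-s$. Since $\avg_Bd(y,C_x)^2\le(kh)^{2/z}$, we obtain
\begin{equation}\label{eq:mid}
\avg_{y\in B}d(y,C'_x)^2\le s+\psi(x)/2-1/z.
\end{equation}

Let $\lambda\ge0$ be least such that $s-\Var(B')\le\lambda(\mu(B)/\mu(B')-1)$ for all nonempty $B'\subseteq B$. Then $\psi(x)\le\lambda$ for $x\in B$. This is clear if $B=\{x\}$. Otherwise take $B'=B\setminus\{x\}$ and use
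\[
\Var(B')\le\avg_{y\in B'}\|y-o\|^2=s-\psi(x)\,(\mu(B)/\mu(B')-1).
\]
Next, for any $x\in E$, split $B$ by nearest point $c'_j\in C'_x$ into parts $B_j$ with relative masses $p_j$ and means $o_j$. Then $\Delta:=\sum_jp_j\|o_j-o\|^2=\sum_jp_j(s-\Var(B_j))\le(k-1)\lambda$. The left side of~\eqref{eq:mid} equals $s-\Delta+\sum_jp_j\|o_j-c'_j\|^2$, which is at least $s-2\Delta+\frac12d(o,C'_x)^2$. Thus $d(o,C'_x)^2+2/z\le\psi(x)+4(k-1)\lambda$. In particular,
\begin{equation}\label{eq:test}
\psi(x)\ge-4k\lambda\quad(x\in E),\qquad d(o,C'_x)^2+2/z\le4k\lambda\quad(x\in B).
\end{equation}
So $\lambda>0$, and some proper subset $B'$ attains equality in the definition of $\lambda$.

Start from $E_0:=E$ and pass repeatedly to such a subset, until the first set $E_L$ that is not large. Write $o_\ell,s_\ell,\lambda_\ell$ for the parameters of $E_\ell$, and fix $x\in E_L$. Let $\ell<\ell'<L$. Averaging the first inequality of~\eqref{eq:test} for $E_\ell$ over the points of $E_{\ell'}$ gives
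\[
s_\ell-s_{\ell'}\le\|o_\ell-o_{\ell'}\|^2+4k\lambda_\ell.
\]
If $o_\ell$ and $o_{\ell'}$ have the same nearest point in $C'_x$, the second inequality bounds the right side by $12k(\lambda_\ell+\lambda_{\ell'})$. So the intervals $[s_\ell-12k\lambda_\ell,s_\ell+12k\lambda_\ell]$ that belong to one point of $C'_x$ intersect pairwise, and hence have a common point. This gives a set $\Sigma$ of at most $k$ reals such that $g(s):=d(s,\Sigma)+1/z$ satisfies $g(s_\ell)\le14k\lambda_\ell$ for all $\ell<L$. As $g$ is $1$-Lipschitz,
\[
\ln\frac{\mu(E_\ell)}{\mu(E_{\ell+1})}=\ln\Big(1+\frac{s_\ell-s_{\ell+1}}{\lambda_\ell}\Big)\le14k\ln\Big(1+\frac{s_\ell-s_{\ell+1}}{g(s_\ell)}\Big)\le14k\int_{s_{\ell+1}}^{s_\ell}\frac{ds}{g(s)}.
\]
Since $s_0\le1$, the sum over $\ell$ is at most $14k\cdot2k\ln(1+z)=\ln h$. So $E_L$ is large, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fixed}]
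Repeat the proof of Theorem~\ref{thm:sens} with $\alpha=1$ and $u_\kappa(x):=\sup_{C\in\calC_\kappa}d(x,C)$. Order $X$ by increasing $u_\kappa$. By Lemma~\ref{lem:fixed}, the hypothesis of Lemma~\ref{lem:sum} holds with $k\le T_0^z\le e\,2^{z/2}kh$. The total sensitivity is therefore $2^{z/2}z^{O(k^2)}$. Now apply Theorem~\ref{thm:sample}.
\end{proof}

\section{Size lower bounds}

Our main construction gives the following theorem. Unless we say otherwise, the inputs in this section have unit weights.

\begin{theorem}[\bf Tree lower bound]\label{thm:tree}
Let $8z\le k\le z^z$, $b:=\lfloor k/(4z)\rfloor$, and suppose that $\theta(1+1/z)^3\le1$, which always holds for $z\ge5$. Then $N(k,z,\eps)=\tOm(T(b^{1/z})^z\,k\eps^{-2})$. If $\eps$ is below an absolute constant, the same bound holds for coresets that may use arbitrary points of $\R^d$.
\end{theorem}

\subsection{One center}

The next lemma is the lower bound in Theorem~\ref{thm:fixed}.

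\begin{lemma}\label{lem:one}
$N(k,z,\eps)\ge N(1,z,\eps)=\Omega(2^{z/2}\eps^{-2})$.
\end{lemma}
\begin{proof}
The vectors $e_i$ and $f_{ij}$ below are orthonormal. First let $X=\{e_1,\dots,e_M\}$ with $M=\lceil2^{z/2-1}\rceil$. A coreset that omits $e_i$ assigns the same cost to the centers $e_i$ and $-e_i$. Their true costs are $(M-1)2^{z/2}$ and $(M-1)2^{z/2}+2^z$, which differ by a factor of more than $3>\frac{1+\eps}{1-\eps}$. So all $M$ points are needed. This settles $\eps>1/20$.

For $\eps\le1/20$, take the points $e_i+z^{-1/2}f_{ij}$ for $i\le\lfloor2^{z/2}\rfloor$ and $j\le t:=\lfloor1/(400\eps^2)\rfloor$. Suppose a coreset omits $t'\ge t/2$ points with the same $i$. Let $v$ be the normalized sum of their vectors $f_{ij}$. The two centers $-e_i\pm z^{-1/2}v$ are equally far from every retained point, and each has true cost at most $2\sqrt e\,t2^z$. At each of the $t'$ omitted points, the two squared distances are at least $4$ and differ by $4/(z\sqrt{t'})$. So the true costs differ by at least $\sqrt{t'}\,2^{z-1}>2\eps\cdot2\sqrt e\,t2^z$, a contradiction.
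\end{proof}

\subsection{From layouts to lower bounds}

Let $k\ge4$, and put
\[
J:=\lfloor k/2\rfloor-1,\qquad\beta:=\frac1{50z},\qquad H^\ast:=\frac z{\theta(1+1/z)^3}.
\]
For a parameter $H\ge z$, put $G:=\lceil(H/z)^2\rceil$, $\omega:=(H\sqrt G/2)^{1/2}$ and $Q:=H^2+1+H(\sqrt G-1)$. Then $H^2+1\le Q\le H^2(1+1/z)^2$.

\begin{definition}[\bf Layout]
An \emph{$H$-layout} is a finite set $\calZ$ of \emph{sites} in a Euclidean space, partitioned into \emph{groups}. Each group has the form $\{o+\omega e_1,\dots,o+\omega e_G\}$ with $e_1,\dots,e_G$ orthonormal. Each group $\Gamma$ has a possibly empty set $C_\Gamma$ of at most $k/2$ centers such that
\[
d(p,C_\Gamma)^2+1\ge Q\quad(p\in\Gamma),\qquad\sum_{\Gamma'\ne\Gamma}\ \max_{p\in\Gamma'}\big(d(p,C_\Gamma)^2+1\big)^{z/2}\le\beta(H-1)^z.
\]
\end{definition}

Given a layout, choose a \emph{cloud} $\calY$ of unit vectors in a new orthogonal space, and let $X:=\{p+y:p\in\calZ,\ y\in\calY\}$. Let $e_\ast$ be one more orthogonal unit vector. Fix a group $\Gamma$. For a unit vector $v$ of the cloud space, signs $\xi\in\{\pm1\}^G$ and $\tau\in[0,1]$, define a \emph{probe} and a \emph{cap}:
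\[
c(v,\xi):=o+\frac\omega{\sqrt G}\sum_i\xi_ie_i+Hv,\qquad c_\tau:=o+\frac\omega{\sqrt G}\sum_ie_i+\sqrt{H^2-2H\tau}\,e_\ast.
\]
The point $o+\omega e_i+y$ has squared distance $Q+H(1-\xi_i)-2H\langle y,v\rangle$ from the probe and $Q-2H\tau$ from the cap. A \emph{test} for $\Gamma$ consists of $C_\Gamma$, one cap $c_\tau$ and $J$ probes $c(v_j,\xi^j)$. It has at most $k$ centers. Under it, the point $o+\omega e_i+y$ costs
\begin{equation}\label{eq:testcost}
\phi\Big(\max\Big\{\tau,\max_{j:\,\xi^j_i=1}\langle y,v_j\rangle\Big\}\Big),\qquad\text{where }\phi(t):=(Q-2Ht)^{z/2}.
\end{equation}
Caps and probes are at distance at least $H-1$ from all of $X$. So the points of the other groups, which we call the \emph{background}, are served by $C_\Gamma$ in every test. Their total cost is at most $\beta G|\calY|\phi(0)$. We will also use that
\begin{equation}\label{eq:ratio}
\frac{\phi(1)}{\phi(0)}\ge\Big(\frac{(H-1)^2}{H^2+1}\Big)^{z/2}\ge\frac16,\qquad-\phi'(t)\ge\frac{zH\phi(1)}Q\ge\frac{z\,\phi(0)}{14H}\quad(0\le t\le1).
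\end{equation}

\begin{lemma}[\bf Orthonormal clouds]\label{lem:coarse}
If $z\le H\le H^\ast$, then $N(k,z,\eps)>\beta|\calZ|J$.
\end{lemma}
\begin{proof}
Let $\calY=\{v_1,\dots,v_J\}$ be orthonormal. By~\eqref{eq:testcost}, tests with $\tau=0$ realize every assignment of the costs $\phi(0)$ and $\phi(1)$ to the $GJ$ points of a group. The assignment that uses only $\phi(0)$ shows that a coreset puts weight at most $2GJ$ on each group.

Suppose a coreset has at most $\beta|\calZ|J$ points. Then some group $\Gamma$ contains at most $\beta GJ$ of them. Let their total weight be $WGJ$, and measure costs in units of $GJ\phi(0)$. The background of $\Gamma$ has true cost $B\le\beta$ and coreset cost $B'\le2\beta$. Put $q:=\phi(1)/\phi(0)\ge1/6$ and $\zeta:=\beta(1-q)\le1/100$. First make the retained points expensive and the omitted points cheap, and then do the reverse. This gives
\[
W+B'\le(1+\eps)(q+\zeta+B),\qquad qW+B'\ge(1-\eps)(1-\zeta+B)\ge1/4.
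\]
Since $(1-q)B'\le2\zeta\le8\zeta(qW+B')$, we have $q(W+B')\ge(1-8\zeta)(qW+B')$. Also $1-\zeta+B\ge(1-\zeta)(1+B)$ and $q+\zeta+B\le q(1+B)(1+12\zeta)$. Using $\zeta\le\beta\ln(1/q)$, we conclude that
\[
e^{2\theta}=\frac{1+\eps}{1-\eps}\ge\frac{(1-8\zeta)(1-\zeta)}{q^2(1+12\zeta)}\ge q^{-2}e^{-30\zeta}\ge q^{-(2-30\beta)}.
\]
But $\ln(1/q)\ge zH/Q\ge(1+1/z)\theta$ because $H\le H^\ast$, and $(2-30\beta)(1+1/z)>2$. This is a contradiction.
\end{proof}

For small $\eps$ we use a larger cloud, based on the parity idea of~\cite{HHLX26}. Let
\[
D:=2\lceil3\log_2(1/\eps)\rceil+2,\qquad n_0:=\big\lfloor\big(\eta_0z/(\eps D^2H)\big)^2\big\rfloor,
\]
where $\eta_0>0$ is a small absolute constant.

\begin{lemma}[\bf Parity clouds]\label{lem:fine}
If $n_0\ge1$, there is a cloud of $Jn_0$ vectors in dimension $O(\log(k/\eps))$ with the following property. If $\Delta:X\to\R$ satisfies $|\sum_x\Delta(x)d(x,C)^z|\le5\eps\,\cost(C)$ for all tests $C$, then $\|\Delta\|_1\le|X|/100$.
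\end{lemma}
\begin{proof}
Since $2^D>n_0^3$, we can greedily choose $n_0$ vectors $a\in\{0,1\}^D$ so that no nonempty set of at most four of them sums to zero modulo $2$. For uniform $u\in\{0,1\}^D$, the signs $(-1)^{a\cdot u}$ are then unbiased and four-wise independent. Take unit vectors $f_1,\dots,f_J$ in dimension $O(\log k)$ with pairwise inner products at most $1/2$. Write $|a|$ for Hamming weight, and define the unit vectors
\[
y_{j,a}:=\tfrac1{\sqrt3}\Big(\sqrt2f_j,\ \tfrac a{\sqrt D},\ \sqrt{1-\tfrac{|a|}D},\ 0\Big),\qquad
v_{j,u}:=\tfrac1{\sqrt3}\Big(\sqrt2f_j,\ \tfrac u{\sqrt D},\ 0,\ \sqrt{1-\tfrac{|u|}D}\Big).
\]
The cloud consists of the $y_{j,a}$. With $\tau_t:=\frac23+\frac t{3D}$, we have $\langle y_{j,a},v_{j,u}\rangle=\tau_{a\cdot u}$, and $\langle y_{j,a},v_{j',u}\rangle\le\tau_0$ for $j'\ne j$.

Fix a group and index its points by $(i,j,a)$. Fix $u$ and signs $\xi^1,\dots,\xi^J$. Let $\ell_{ija}:=a\cdot u$ if $\xi^j_i=1$, and $\ell_{ija}:=0$ otherwise. With the probes $c(v_{j,u},\xi^j)$ and the cap at $\tau_t$, the point $(i,j,a)$ costs $\phi(\tau_{\max\{t,\ell_{ija}\}})$. Every test has cost at most $2GJn_0\phi(0)$. Subtracting the tests for $t$ and $t+1$ and using~\eqref{eq:ratio}, we get
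\[
\Big|\sum_{i,j,a}\Delta_{ija}\mathbf 1[\ell_{ija}\le t]\Big|=O(\eps DH/z)\,GJn_0\qquad(0\le t<D).
\]
As $D$ is even, $\mathbf 1[\ell\text{ odd}]=\sum_{t<D}(-1)^{t+1}\mathbf 1[\ell\le t]$ for $0\le\ell\le D$. Let $W_{ij}(u):=\sum_a\Delta_{ija}\mathbf 1[a\cdot u\text{ odd}]$. Choose the signs to select first the positive $W_{ij}(u)$ and then the negative ones. This gives
\[
\sum_{i,j}|W_{ij}(u)|=O(\eps D^2H/z)\,GJn_0.
\]

Now let $u$ be uniform, and put $V:=\sum_a\Delta_{ija}(-1)^{a\cdot u}$. Then $\E V=0$ and $\E V^4\le3(\E V^2)^2$, so H\"older's inequality gives $\E|V|\ge\|\Delta_{ij\cdot}\|_2/\sqrt3$. Since $W_{ij}-\E W_{ij}=-V/2$, we have $\E|W_{ij}|\ge\E|V|/4\ge\|\Delta_{ij\cdot}\|_1/(4\sqrt{3n_0})$. So the $\ell_1$ norm of $\Delta$ on the group is $O(\eps D^2H\sqrt{n_0}/z)\,GJn_0=O(\eta_0)\,GJn_0$. Summing over the groups proves the lemma.
\end{proof}

\begin{corollary}\label{cor:amp}
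If there is an $H$-layout $\calZ$ with $z\le H\le H^\ast$, then $N(k,z,\eps)=\tOm\big(|\calZ|\,k/(H\eps)^2\big)$.
\end{corollary}
\begin{proof}
If $n_0\ge1$, apply Lemma~\ref{lem:fine} to $\Delta=1-w$, with $w=0$ outside the coreset. At least $0.99|\calZ|Jn_0$ points must be retained. If $n_0=0$, then $(H\eps)^{-2}=\tO(1)$, and Lemma~\ref{lem:coarse} suffices.
\end{proof}

\subsection{The tree layout}

\begin{lemma}\label{lem:tree}
Let $8z\le k\le z^z$, $b:=\lfloor k/(4z)\rfloor$, $\varrho:=b^{1/z}$ and $T:=T(\varrho)$. There is a $z$-layout with $\Theta(1+T^z/z^2)$ sites in dimension $\Lambda^{O(1)}$. Its sites and centers lie in a ball of radius $O(z)$.
\end{lemma}
\begin{proof}
For $H=z$ we have $G=1$ and $Q=z^2+1$. Put $r:=T/(z+3)$, which is less than $1$ because $T\le\varrho+\sqrt2\le z+\sqrt2$. We construct sites $P(x)$ and center sets $C_x$, for $x=0,\dots,M-1$, such that
\begin{equation}\label{eq:goal}
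d(P(x),C_x)\ge zr,\qquad\sum_{y\ne x}\big(d(P(y),C_x)^2+r^2\big)^{z/2}\le\beta((z-1)r)^z/e.
\end{equation}
The Johnson--Lindenstrauss lemma~\cite{JL84} then maps these points into dimension $O(z^2\log(Mk))$, multiplying each distance by a factor in $[1,1+1/z]$. Scaling by $1/r$ gives the layout.

Let $M:=\lceil e^{-9}\beta T^z/(2z)\rceil$. The case $M=1$ is trivial, so let $M\ge2$, and let $L$ be largest with $b^L<M$. Then $b^L<T^z\le2^zb\le b^{z+1}$ by Lemma~\ref{lem:T}. So $\varrho^L<T$ and $L+1\le2z$. Take an optimal sequence $(s_\ell)$ for $T(\varrho)$, and put $\bar s_\ell:=(1-r^2)s_\ell$. Using orthonormal vectors, define
\[
P_\ell(x):=T\,e_{0,\,x\bmod b}+\sum_{i=1}^\ell\sqrt{\bar s_{i-1}-\bar s_i}\;e_{i,\,x\bmod b^{i+1}},\qquad P(x):=P_L(x)+\sqrt{\bar s_L}\;e_{L+1,\,x}.
\]
Fix $x$. For $y\ne x$, let $\ell\le L$ be largest with $y\equiv x\pmod{b^\ell}$. The vector $P(y)-P_\ell(y)$ has squared norm $\bar s_\ell$, and it is orthogonal to both $P(x)$ and $P_\ell(y)$. We give $y$ a center as follows.

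\emph{Case $\ell=0$.} Use $P_0(y)$. Its distance from $P(x)$ is at least $T\ge zr$, and $\|P(y)-P_0(y)\|^2+r^2\le1$.

\emph{Case $\ell\ge1$.} Here $\|P_\ell(y)-P(x)\|^2=2\bar s_{\ell-1}-\bar s_\ell$. This is positive, since otherwise the $\ell$-th term of~\eqref{eq:T} would be $\varrho^\ell<T$. Move $P_\ell(y)$ directly away from $P(x)$ by the distance $t_\ell:=(\varrho^{2\ell}-\bar s_\ell-r^2)^{1/2}$, and call the result $c$. By orthogonality, $\|P(y)-c\|^2+r^2=\varrho^{2\ell}$. Since $t_\ell^2=(1-r^2)(\varrho^{2\ell}-s_\ell)+r^2(\varrho^{2\ell}-1)$, concavity of the square root gives
\begin{align*}
\|P(x)-c\|&\ge(1-r^2)\Big(\sqrt{2s_{\ell-1}-s_\ell}+\sqrt{\varrho^{2\ell}-s_\ell}\Big)+r^2(\varrho-1)\\
&\ge T-r^2(T-\varrho+1)\ge T-3r=zr.
\end{align*}

The center of $y$ depends only on $x$, $\ell$ and $y\bmod b^{\ell+1}$. So there are at most $(L+1)b\le k/2$ centers. At most $(M-1)/b^\ell$ sites $y$ have a given $\ell$, and each contributes at most $\varrho^{\ell z}=b^\ell$ to the sum in~\eqref{eq:goal}. That sum is therefore at most $2z(M-1)\le e^{-9}\beta T^z$. Finally, $((z-1)r)^z\ge e^{-8}T^z$. Before scaling, all sites and centers have norm $O(T)$, which gives the radius bound.
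\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The hypothesis on $\theta$ says that $z\le H^\ast$. So the first claim follows from Lemma~\ref{lem:tree} and Corollary~\ref{cor:amp}.

For arbitrary points we use a counting argument. If $\eps$ is below an absolute constant, then $n_0\ge1$. The set $X$ of Lemma~\ref{lem:fine} then has $\tOm(T^zk\eps^{-2})$ points and lies in dimension $d=\Lambda^{O(1)}$. After a translation, $X$ and all test centers lie within distance $O(z)$ of the origin. Every test has cost at least $1$. By the Gilbert--Varshamov bound, there are $2^{\Omega(|X|)}$ weightings in $\{1,2\}^X$ with pairwise $\ell_1$ distance above $|X|/100$. Suppose each has an $\eps$-coreset of $m\le|X|$ arbitrary points.

Encode a point $y$ of weight $w$ as $(w^{1/z},w^{1/z}y)$. A very distant center shows that the total weight is at most $3|X|$. The center $0$ then shows that all coordinates of the encoding are $O(z|X|)$ in absolute value. The $z$-th root of the coreset cost of a test $C$ is the $\ell_z$ norm of $(\min_{c\in C}\|w^{1/z}y-w^{1/z}c\|)_y$. This is $O(mzd)$-Lipschitz in the encoding, with respect to $\ell_\infty$.

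Take a grid whose side is a small multiple of $\eps/(mz^2d)$. Two encodings in the same cell give costs within $\eps\,\cost(C)$ of each other on every test, where $\cost$ refers to unit weights. The difference of their weightings then satisfies the hypothesis of Lemma~\ref{lem:fine}, so the weightings are equal. There are $\exp(m\Lambda^{O(1)})$ cells. Hence $m=\tOm(|X|)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

If $H^\ast<z$, then $z<5$ and $\eps=\Omega(1)$, so $F=O(k)$. The theorem holds in this case, because a coreset of $k$ distinct points must keep all of them. Now assume $H^\ast\ge z$.

\paragraph{Case 1: $k\le16z^2$.}
Here $\rho\le8$. Lemma~\ref{lem:T}(3) gives $F\le k\,2^{z/2}\exp(O(z^{1/3}\ln^{2/3}k))\,\eps^{-2}\le z^{O(\gamma)}2^{z/2}\eps^{-2}$. Apply Lemma~\ref{lem:one}.

\paragraph{Case 2: $16z^2<k\le z^z$.}
For $b=\lfloor k/(4z)\rfloor$ we have $k/b\le8z$ and $\ln b=\Omega(\ln(kz))$. Lemma~\ref{lem:T}(4) gives $T(k^{1/z})^z\le z^{O(\gamma)}T(b^{1/z})^z$. Apply Theorem~\ref{thm:tree}.

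\paragraph{Case 3: $k>\max\{16z^2,z^z\}$.}
Now $T(\rho)^z\le e^{\sqrt2}k$. So $F=O(kR^z\eps^{-2})$ for $R:=\min\{k^{1/(z+2)},H^\ast\}\ge1$. Let $H:=\max\{z,R\}$, so that $H\le\min\{H^\ast,zR\}$. Place
\[
1+\big\lfloor\min\{\beta(H-1)^z,\ k/(2G)\}\big\rfloor
\]
groups very far apart, and let $C_\Gamma$ consist of all sites outside $\Gamma$. This is an $H$-layout with $\tOm(\min\{H^{z+2},k\})=\tOm(R^{z+2})$ sites. Corollary~\ref{cor:amp} gives $N=\tOm(kR^z\eps^{-2})$.\qed

\section{Proof of Lemma~\ref{lem:T}}\label{sec:T}

Each term of~\eqref{eq:T} is nondecreasing in $\rho$, so $T$ is nondecreasing.

\paragraph{Part 1.}
The constant sequences $\frac12$ and $0$ give the lower bounds, and the term $\ell=1$ gives the upper bound. The sequence $(1,0,0,\dots)$ has value $\min\{\rho+\sqrt2,\rho^2\}$, which is $\rho+\sqrt2$ for $\rho\ge1.8$.

\paragraph{Part 2.}
By Part 1 we may assume $\rho=1+t<\sqrt2$. Suppose the first term of a sequence is at least $2\rho$, and put $B:=\sqrt{\rho^2-s_1}$. Then $\sqrt{2-\rho^2+B^2}\ge2\rho-B$, so $B\ge(5\rho^2-2)/(4\rho)$. By convexity, $9\rho^2+4\rho^{-2}\ge13+10t$. Hence
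\[
2s_1\le\frac{20-9\rho^2-4\rho^{-2}}8\le\frac{7-10t}8<1-2t^2\le(2\rho-\rho^2)^2.
\]
The second term is then at most $\sqrt{2s_1}+\rho^2<2\rho$.

\paragraph{Part 3.}
Let $L\ge1$ be an integer. For the upper bound, take an optimal sequence, and put $u_\ell:=\sqrt{s_\ell}/\rho^L-2^{-1/2}$ and $\tau:=T(\rho)/\rho^L-\sqrt2\le1$. We use $\sqrt{2a^2-b^2}\le2a-b$ for $a\ge b\ge0$, and $x+\sqrt{1-x^2}\le\sqrt2-\frac12(x-2^{-1/2})^2$ for $x\in[0,1]$. They give
\[
u_{\ell-1}-u_\ell\ge\tau/2+u_\ell^2/4\qquad(1\le\ell\le L).
\]
Suppose $\tau>0$. Then $O(\tau^{-1/2})$ of these indices have $|u_\ell|\le\sqrt\tau$. For each $a\le1$, $O(1/a)$ of them have $a\le|u_\ell|\le2a$. Summing over dyadic $a$ gives $L=O(\tau^{-1/2})$. So in every case $T(\rho)\le\rho^L(\sqrt2+O(L^{-2}))$.

For the lower bound, let $a:=1/(10L^2)$ and $s_\ell:=\frac12+a\max\{L-\ell,0\}$. We use $\sqrt{1/2+v}+\sqrt{1/2-v}\ge\sqrt2-3v^2$. For $\ell\le L$, the $\ell$-th term is at least
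\[
a+\sqrt{s_\ell}+\sqrt{1-s_\ell}\ge\sqrt2+a-3(aL)^2\ge\sqrt2+a/2.
\]
For $\ell>L$, it is at least $\sqrt{1/2}+\sqrt{\rho^{2L}-1/2}\ge\sqrt2+\rho^L-1$. In both bounds take $L=\lceil(\ln\rho)^{-1/3}\rceil$, or let $L\to\infty$ if $\rho=1$.

\paragraph{Part 4.}
On $[2,\infty)$ the claim follows from Part 1. On $(1,2]$ we may subdivide, and so assume that $t:=256\ln(\rho'/\rho)/\ln\rho\le1$. Let $(s'_\ell)$ be optimal for $\rho'$. Put $s_\ell:=(1-t)s'_\ell+t/2$ while $\rho^\ell\le4$, and $s_\ell:=0$ afterwards. The terms with $\rho^\ell>4$ exceed $T(\rho')$. For the other terms, $\rho'\le\rho^2$ gives
\[
\rho'^{2\ell}-\rho^{2\ell}\le256\cdot2\ell\ln(\rho'/\rho)=2t\ell\ln\rho\le t(\rho'^{2\ell}-1).
\]
That is, $\rho^{2\ell}\ge(1-t)\rho'^{2\ell}+t$. Each term is jointly concave in $(s_{\ell-1},s_\ell,\rho^{2\ell})$, so $T(\rho)\ge(1-t)T(\rho')+t\sqrt2$. By Part 3,
\[
T(\rho')-T(\rho)\le t\,(T(\rho')-\sqrt2)=O\big((\ln\rho)^{-1/3}\ln(\rho'/\rho)\big).
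\]
Since $T\ge1$, the same bound holds for $\ln T(\rho')-\ln T(\rho)$.\qed

\end{document}
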